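\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[cm]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cb}{C_{\textup{b}}}

\title{\bf A short proof of well-posedness and large-time behaviour\\
for the fractional obstacle problem with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the three main theorems of del Teso, Quir\'os and Rossi on the obstacle problem for $\partial_t^\alpha+\fl$ in $\R^d$, where $\partial_t^\alpha$ is the Caputo derivative, $\alpha\in(0,1)$ and $s\in(0,1]$. Banach's fixed point theorem and a mollification produce smooth approximate solutions. Comparing viscosity solutions with them gives existence and uniqueness at once, without doubling variables. Comparing a solution with its own time translates gives a modulus of continuity in the variable $t^\alpha$, and this forces every large-time limit to be stationary. The existence of the minimal stationary solution, and the uniqueness of the one with a prescribed limit at infinity, then follow from the evolution problem. The argument also gives slightly more: existence for all bounded continuous data, and a modulus in time that does not depend on the obstacle.
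\end{abstract}

\begingroup\footnotesize\tableofcontents\endgroup

\section{Introduction}

In a parabolic obstacle problem, a diffusing quantity is forced to stay above a given profile. The classical examples come from phase transitions and optimal stopping. Recently, del Teso, Quir\'os and Rossi~\cite{dTQR} treated a version in which the diffusion has both long jumps and memory. They proved that it is well posed in the viscosity sense and described its solutions for large times. Here we obtain their three main theorems by a shorter and more elementary route.

\medskip\noindent\textsc{The model. } Throughout, $\alpha\in(0,1)$ and $s\in(0,1]$. Given bounded continuous functions $u_0\ge\varphi$ on $\R^d$, the problem is
\begin{align}
 \min\{\partial_t^\alpha u+\fl u,\ u-\varphi\}&=0 &&\text{in }\Q\coloneqq\R^d\times(0,\infty),\label{eq:main}\\
 u(\cdot,0)&=u_0 &&\text{in }\R^d.\label{eq:initial}
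\end{align}
The Caputo derivative is taken in the form
\begin{equation}\label{eq:caputo}
 \partial_t^\alpha\phi(t)=\frac{\phi(t)-\phi(0)}{\Gamma(1-\alpha)\,t^\alpha}+\frac{\alpha}{\Gamma(1-\alpha)}\int_0^t\frac{\phi(t)-\phi(t-\tau)}{\tau^{1+\alpha}}\dd\tau .
\end{equation}
In space, $\fl=-\Delta$ if $s=1$, and otherwise
\begin{equation}\label{eq:fl}
 \fl f(x)=\frac{C_{d,s}}2\int_{\R^d}\frac{2f(x)-f(x+y)-f(x-y)}{|y|^{d+2s}}\dd y,
\end{equation}
where $C_{d,s}>0$ is the usual constant, for which $\fl\cos(x\cdot\xi)=|\xi|^{2s}\cos(x\cdot\xi)$. The stationary counterpart of~\eqref{eq:main} is
\begin{equation}\label{eq:elliptic}
 \min\{\fl v,\ v-\varphi\}=0\quad\text{in }\R^d.
\end{equation}

\noindent\textsc{Motivation. } We refer to~\cite{dTQR} for the links with random walks and American options. Our interest is in the method. Once functions are defined for negative times too, $L\coloneqq\partial_t^\alpha+\fl$ becomes an operator in $d+1$ variables that commutes with translations and obeys the maximum principle. These two properties do almost all the work.

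\medskip\noindent\textsc{Notation. } We write $z=(x,t)$, $B_R$ for the open ball of $\R^d$ with centre $0$ and radius $R$, and
\[
 H_T\coloneqq\R^d\times(-\infty,T],\qquad \B_r(z_0)\coloneqq\overline{B_r(x_0)}\times[t_0-r,t_0].
\]
The supremum of $|w|$ on a set $E$ is $\|w\|_E$, and we omit $E$ when it is the whole domain. As in~\cite{dTQR}, $\Cb$ consists of the bounded continuous functions, $\Cb^0$ of the bounded uniformly continuous ones, and $\Cb^\infty$ of the smooth ones with bounded derivatives of every order $k\ge0$. If $a=k+\beta$ with $k\in\{0,1\}$ and $\beta\in(0,1]$, then $\X^a_{\textup b}$ is the H\"older space with norm $\|f\|_{\X^a}=\sum_{j\le k}\|\nabla^jf\|+[\nabla^kf]_\beta$. All constants may depend on $d$, $s$ and $\alpha$.

\medskip\noindent\textsc{Background and related work. } Viscosity solutions with a Caputo derivative were studied by Giga and Namba~\cite{GN}, Namba~\cite{Namba}, and Topp and Yangari~\cite{TY}. Li and Salgado~\cite{LS} developed a variational theory that covers obstacle problems in bounded domains.

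The only earlier proof of the theorems below that we know is the one in~\cite{dTQR}. There, uniqueness is obtained by adapting the doubling argument of~\cite{TY}. Existence and regularity come from a finite-difference scheme, by way of a discrete fractional Gr\"onwall inequality. For large times, the authors show that the Caputo derivative of the solution exists, decays, and can be inserted in the equation. They identify the limits using Perron's method for~\eqref{eq:elliptic}, the fundamental solution of $L$, the passage from viscosity to distributional supersolutions, and a Liouville theorem for $s$-harmonic functions. None of these tools is needed here. Apart from textbook analysis, we quote only three classical properties of the Mittag-Leffler function, which are stated before Lemma~\ref{lem:forget}.

Several of our ingredients are borrowed. Extending functions to negative times is the device of Allen, Caffarelli and Vasseur~\cite{ACV}. Mollifying the solution of a monotone scheme is Krylov's idea for error estimates~\cite{Krylov}; see Barles and Jakobsen~\cite{BJ} and, for obstacle problems, Jakobsen~\cite{Jakobsen}. The scheme we mollify is the Wald--Bellman equation of optimal stopping~\cite{PS}. Proving uniqueness by comparison with smooth functions is a known strategy in infinite-dimensional problems; see for instance~\cite{EKTZ,TTZ}. Our stability lemma is the standard one~\cite{BI}. The barriers $u_0\pm Ct^\alpha$ appear in Ley, Topp and Yangari~\cite{LTY}, who go on to prove H\"older continuity in time by the Ishii--Lions method. From~\cite{dTQR} itself we take the insight that regularity in $t^\alpha$ governs the asymptotics, the interpolation with a mollified datum, and the use of stationary supersolutions as barriers.

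\medskip\noindent\textsc{Statements of the main results and general strategies for the proofs. } The first two theorems rest on one fact: problem~\eqref{eq:main}--\eqref{eq:initial} has \emph{smooth} approximate solutions. A smooth function can serve as a test function, so comparing it with a viscosity solution is immediate. Hence the approximations converge, and their limit lies above all subsolutions and below all supersolutions.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $u_0,\varphi\in\Cb(\R^d)$ with $u_0\ge\varphi$. Any viscosity solution of~\eqref{eq:main}--\eqref{eq:initial} is the pointwise infimum of the bounded continuous viscosity supersolutions of that problem. In particular, there is at most one.
\end{theorem}

The regularity in time comes from comparing $u(x,t)$ with $u(x,t+\tau)$. The barrier is a multiple of $(t+\tau)_+^\alpha-t_+^\alpha$, a function that $L$ annihilates in $\Q$.

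\begin{theorem}[Existence and properties]\label{thm:exist}
Let $u_0,\varphi\in\Cb(\R^d)$ with $u_0\ge\varphi$. Then~\eqref{eq:main}--\eqref{eq:initial} has a viscosity solution $u$. If $v$ denotes the solution for a second pair $v_0\ge\psi$ in $\Cb(\R^d)$, the following hold.
\begin{enumerate}[\rm(a)]
\item \textup{(Stability)} $\varphi\le u\le\sup u_0$.
\item \textup{($L^\infty$-contraction)} $\|u-v\|\le\max\{\|u_0-v_0\|,\|\varphi-\psi\|\}$.
\item \textup{(Comparison)} If $u_0\le v_0$ and $\varphi\le\psi$, then $u\le v$.
\item \textup{(Uniform continuity)} If $u_0,\varphi\in\Cb^0(\R^d)$, then $u\in\Cb^0(\overline\Q)$, with a modulus determined by $u_0$ and $\varphi$.
\item \textup{(H\"older estimates)} Let $\sigma=2$ if $s=1$, and $\sigma\in(2s,2]$ if $s<1$. Let $u_0\in\X^a_{\textup b}$ and $\varphi\in\X^b_{\textup b}$ with $a,b\in(0,\sigma]$. Then, for $y\in\R^d$ and $t,\tilde t\ge0$,
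\begin{align}
 \|u(\cdot+y,t)-u(\cdot,t)\|&\le\max\big\{\|u_0\|_{\X^a}|y|^{\min\{a,1\}},\ \|\varphi\|_{\X^b}|y|^{\min\{b,1\}}\big\},\label{eq:holder-x}\\
 \|u(\cdot,t)-u(\cdot,\tilde t)\|&\le C_{a,\sigma}\|u_0\|_{\X^a}\max\big\{|t^\alpha-\tilde t^\alpha|^{a/\sigma},\ |t^\alpha-\tilde t^\alpha|\big\}.\label{eq:holder-t}
\end{align}
In particular, $u$ is $C^\alpha$ in time, uniformly in $x$, when $a=\sigma$.
\end{enumerate}
\end{theorem}

A modulus in $t^\alpha$ means that, for large times, $u$ hardly moves on time intervals of fixed length. Its limits are therefore stationary. To identify them, we show that a change of $u_0$ that vanishes at infinity is eventually forgotten. This reduces part (c) below to part (b), in all dimensions at once. A viscosity solution of~\eqref{eq:elliptic} is called \emph{minimal} if it lies below all the others.

\begin{theorem}[Large-time behaviour]\label{thm:asymp}
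Let $u_0,\varphi\in\Cb^0(\R^d)$ with $u_0\ge\varphi$, and let $u$ solve~\eqref{eq:main}--\eqref{eq:initial}.
\begin{enumerate}[\rm(a)]
\item Every sequence $t_k\to\infty$ has a subsequence along which $u(\cdot,t_k)$ converges locally uniformly to a viscosity solution of~\eqref{eq:elliptic}.
\item Problem~\eqref{eq:elliptic} has a minimal viscosity solution $\underline v$, which is also its least bounded continuous supersolution. If $u_0=\varphi$, then $u(\cdot,t)\to\underline v$ locally uniformly as $t\to\infty$.
\item Suppose that $u_0(x)\to c_*$ as $|x|\to\infty$, and let $\underline v^{c_*}$ be the minimal solution for the obstacle $\max\{\varphi,c_*\}$. Then $u(\cdot,t)\to\underline v^{c_*}$ locally uniformly as $t\to\infty$, while $\lim_{|x|\to\infty}u(x,t)=c_*$ for each $t>0$. Furthermore:
\begin{enumerate}[\rm(i)]
\item if $d>2s$, the convergence is uniform in $\R^d$, and $\underline v^{c_*}$ is the one and only viscosity solution of~\eqref{eq:elliptic} that tends to $c_*$ at infinity;
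\item if $d\le2s$, then $\underline v^{c_*}\equiv\max\{\sup\varphi,c_*\}$, so the convergence fails to be uniform when $c_*<\sup\varphi$.
\end{enumerate}
\end{enumerate}
\end{theorem}

These statements contain Theorems~1.1--1.3 of~\cite{dTQR}, where $\sigma$ is written $2s+\varepsilon$. They are a little stronger in three respects. Existence does not require uniformly continuous data. Theorem~\ref{thm:asymp} is stated for uniformly continuous data instead of H\"older data. Finally, the time estimate of~\cite{dTQR} is~\eqref{eq:holder-t} with one more entry, involving the obstacle, both in the norm factor and in the maximum.

\medskip\noindent\textsc{Organization of the paper. } Section~\ref{sec:visc} contains the definitions and two basic lemmas. Theorems~\ref{thm:uniq} and~\ref{thm:exist} are proved in Section~\ref{sec:exist}, and Theorem~\ref{thm:asymp} in Section~\ref{sec:asymp}. Section~\ref{sec:comments} comments on the scope of the method. The Appendix explains the role of the threshold $d=2s$.

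\section{Viscosity solutions: definition, local comparison and stability}\label{sec:visc}

We use the notion of solution of~\cite{dTQR}. We state it for continuous functions, since no others occur in the theorems.

\begin{definition}\label{def:visc}
A function $u\in\Cb(\overline\Q)$ is a \emph{viscosity subsolution} of~\eqref{eq:main} if
\[
 \min\{L\phi(z_0),\ u(z_0)-\varphi(x_0)\}\le0
\]
whenever $\B_r=\B_r(z_0)\subset\Q$, $\phi\in C^2(\B_r)\cap\Cb(\overline\Q\setminus\B_r)$, and $u-\phi$ has at $z_0$ a maximum over $\Q$ that is strict in $\B_r$. (The function $\phi$ may jump across $\partial\B_r$.) For \emph{supersolutions}, replace ``maximum'' by ``minimum'' and $\le$ by $\ge$. For the Cauchy problem one also asks that $u(\cdot,0)\le u_0$, respectively $u(\cdot,0)\ge u_0$. A \emph{solution} is both a subsolution and a supersolution.
\end{definition}

Functions on $\overline\Q$ are always extended to $t<0$ by their values at $t=0$, and functions of $x$ are regarded as constant in $t$. With this convention~\eqref{eq:caputo} reads
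\begin{equation}\label{eq:marchaud}
 \partial_t^\alpha w(x,t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{w(x,t)-w(x,t-\tau)}{\tau^{1+\alpha}}\dd\tau .
\end{equation}
We use~\eqref{eq:marchaud} as the definition of $\partial_t^\alpha$ also for functions whose values in $H_0$ depend on $t$.

A \emph{test function at $z_0$} is a bounded Borel function $w$ on $H_{t_0}$ that is $C^2$ on some $\B_r(z_0)$. Then $Lw(z_0)$ is well defined, and
\begin{equation}\label{eq:mp}
 Lw(z_0)\ge0\quad\text{if $w$ attains its maximum over $H_{t_0}$ at $z_0$.}
\end{equation}
We say that $w$ \emph{touches $u$ from above (below)} at $z_0$ if $u-w$ attains its maximum (minimum) over $H_{t_0}$ at $z_0$.

Let $\mathcal C$ be the space of continuous functions on $\R^{d+1}$ that are bounded on every $H_T$. A function in $\mathcal C\cap C^2(\Q)$ is called \emph{regular}. For $u\in\mathcal C$, $\eta\in\R$ and $z_0\in\Q$ we write $F_\varphi[u]\le\eta$ at $z_0$ if
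\[
 \min\{Lw(z_0),\ u(z_0)-\varphi(x_0)\}\le\eta\quad\text{for every test function $w$ touching $u$ from above at $z_0$.}
\]
The inequality $F_\varphi[u]\ge\eta$ is defined symmetrically, with $w$ touching from below, and $F_\varphi[u]=0$ means that both hold with $\eta=0$. If $u$ is regular, then by~\eqref{eq:mp} these are just the pointwise inequalities for $\min\{Lu,u-\varphi\}$. Since $L$ commutes with translations, if $F_\varphi[u]=0$ in $\Q$, then $u(\cdot+y,\cdot+\tau)$ satisfies the same equation with obstacle $\varphi(\cdot+y)$, for all $y\in\R^d$ and $\tau\ge0$.

\begin{lemma}\label{lem:equiv}
A function $u\in\Cb(\overline\Q)$ is a viscosity subsolution (supersolution) of~\eqref{eq:main} if and only if $F_\varphi[u]\le0$ (respectively $F_\varphi[u]\ge0$) in $\Q$.
\end{lemma}

\begin{proof}
We treat subsolutions, the other case being symmetric. Each $\phi$ in Definition~\ref{def:visc} is a test function touching $u$ from above, since the inequality extends to $t\le0$ by continuity. This gives the ``if'' part.

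Conversely, let $w$ touch $u$ from above at $z_0$. Adding a constant, we may assume $w(z_0)=u(z_0)$. For small $r$ put $q_r=|z-z_0|^4\mathbf 1_{\B_r(z_0)}$, and let $\phi=w+q_r$ in $\B_r(z_0)$ and $\phi=u$ elsewhere. This $\phi$ is admissible in Definition~\ref{def:visc}. Moreover $\phi\le w+q_r$ in $H_{t_0}$, with equality at $z_0$, so $L\phi(z_0)\ge Lw(z_0)+Lq_r(z_0)$ by~\eqref{eq:mp}. To conclude, note that $Lq_r(z_0)\to0$ as $r\to0$.
\end{proof}

All comparison arguments use the same barrier. Fix $\chi\in\Cb^\infty(\R^d)$ with $0\le\chi\le1$, $\chi=0$ in $B_{1/2}$ and $\chi=1$ outside $B_1$. Set $\theta(t)=t_+^\alpha/\Gamma(1+\alpha)$, so that $\partial_t^\alpha\theta=1$ for $t>0$. For $\eta,R>0$ and $M\ge0$ let
\begin{equation}\label{eq:barrier}
 g_{\eta,R,M}(x,t)=3\eta\,(1+\theta(t))+M\Big(\chi(x/R)+R^{-2s}\|\fl\chi\|\,\theta(t)\Big).
\end{equation}
This function is regular, and it satisfies $g_{\eta,R,M}\ge3\eta$ everywhere and $Lg_{\eta,R,M}\ge3\eta$ in $\Q$. For fixed $M$, it tends to $0$ locally uniformly as $\eta\to0$ and $R\to\infty$.

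\begin{lemma}[Local comparison]\label{lem:local}
Let $u,v\in\mathcal C$, at least one of them regular, and let $T>0$. Assume that
\[
 F_\varphi[u]\le\eta\ \text{ and }\ F_\varphi[v]\ge-\eta\ \text{ in }B_R\times(0,T],\qquad
 u-v\le\eta\ \text{ in }B_R\times(-\infty,0],\qquad u-v\le M\ \text{ in }H_T .
\]
Then $u-v\le g_{\eta,R,M}$ in $H_T$.
\end{lemma}

\begin{proof}
Write $g=g_{\eta,R,M}$. The inequality holds in $H_T\setminus(B_R\times(0,T])$. If it fails somewhere, $u-v-g$ attains a positive maximum over $H_T$ at some $z_0\in B_R\times(0,T]$.

If $v$ is regular, then $v+g$ touches $u$ from above at $z_0$. At this point $L(v+g)\ge2\eta$ and $u-\varphi>v-\varphi+g\ge2\eta$, contrary to $F_\varphi[u]\le\eta$.

If $u$ is regular, then $u-g$ touches $v$ from below at $z_0$, so $L(u-g)\ge-\eta$ and $v-\varphi\ge-\eta$ there. Thus $Lu\ge2\eta$ and $u-\varphi>2\eta$ at $z_0$, again contrary to $F_\varphi[u]\le\eta$.
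\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Let $u_n\in\mathcal C$ be uniformly bounded, with $-1/n\le F_\varphi[u_n]\le1/n$ in $B_n\times(0,\infty)$. Suppose that $u_n\to u$ locally uniformly in $\R^{d+1}$ and that $u$ does not depend on $t$ in $H_0$. Then $u$ is a viscosity solution of~\eqref{eq:main}.
\end{lemma}

\begin{proof}
Take $\phi$ and $\B_r=\B_r(z_0)$ as in the definition of subsolution, with $\phi(z_0)=u(z_0)$. Let $m_n$ be the maximum of $u_n-\phi$ on $\B_r$, attained at $z_n$. By strictness, $z_n\to z_0$ and $m_n\to0$. Put $\phi_n=\phi+m_n$ in $\B_r$ and $\phi_n=u_n$ elsewhere. For large $n$ we have $\B_{r/2}(z_n)\subset\B_r$, so $\phi_n$ is a test function touching $u_n$ from above at $z_n$. Hence
\[
 \min\{L\phi_n(z_n),\ u_n(z_n)-\varphi(x_n)\}\le1/n .
\]
Let $\tilde\phi=\phi$ in $\B_r$ and $\tilde\phi=u$ elsewhere. Then $L\phi_n(z_n)\to L\tilde\phi(z_0)$ by dominated convergence, the singular parts of the integrals being controlled by $\|\phi\|_{C^2(\B_r)}$. Since $\tilde\phi\le\phi$ with equality at $z_0$, we have $L\tilde\phi(z_0)\ge L\phi(z_0)$. So $u$ is a subsolution. Reversing the inequalities shows that it is a supersolution.
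\end{proof}

\section{Existence, uniqueness and properties via a smooth approximation}\label{sec:exist}

In this section $u_0,\varphi\in\Cb(\R^d)$ and $u_0\ge\varphi$.

\subsection{Construction of smooth approximate solutions}

\begin{proposition}\label{prop:approx}
For every integer $n\ge1$ there is $w_n\in\Cb^\infty(\R^{d+1})$ with $\inf\varphi\le w_n\le\sup u_0$ and
\[
 |\min\{Lw_n,\,w_n-\varphi\}|\le1/n\ \text{ in }B_n\times(0,\infty),\qquad |w_n-u_0|\le1/n\ \text{ in }B_n\times(-\infty,0].
\]
\end{proposition}

\begin{proof}
Mollifying $u_0$ and $\varphi$ with the same kernel, we get $f,\psi\in\Cb^\infty(\R^d)$ with $\inf\varphi\le\psi\le f\le\sup u_0$, and with $|f-u_0|,|\psi-\varphi|\le1/(2n)$ in $B_n$. It is enough to find $w\in\Cb^\infty(\R^{d+1})$, with values in $[\inf\psi,\sup f]$, for which
\begin{equation}\label{eq:goal}
 \|\min\{Lw,w-\psi\}\|_\Q+\|w-f\|_{H_0}
\end{equation}
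is as small as we please. Let $0<h\le\delta\le1$. The constants $C$ below may depend on $f$ and $\psi$, but not on $h$, $\delta$ or $T$.

\smallskip\noindent\emph{Step 1: a fixed point problem.} Define $L_h$ by restricting the integral~\eqref{eq:marchaud} to $\tau>h$ and the integral~\eqref{eq:fl} to $|y|>h$. If $s=1$, replace instead $-\Delta w$ by $h^{-2}\sum_{i=1}^d(2w(x,t)-w(x+he_i,t)-w(x-he_i,t))$. By Taylor's formula,
\begin{equation}\label{eq:consistency}
 \|L_hw-Lw\|\le Ch^\gamma\|w\|_{C^3}\quad\text{for }w\in\Cb^\infty(\R^{d+1}),
\end{equation}
with some $\gamma=\gamma(\alpha,s)>0$. In particular $\|L_hf\|\le C$. The kernel of $L_h$ has finite mass $\Lambda=\Lambda(h)$, so
\[
 L_h=\Lambda(I-P),\qquad Pw(z)=\int w(z+\zeta)\,\mu(\textup d\zeta),
\]
where $\mu$ is a probability measure on $H_0$. For $T\ge h$, the jumps that go back in time by at least $T$ have probability
\[
 p_T\coloneqq\mu(H_{-T})=\frac{T^{-\alpha}}{\Lambda\,\Gamma(1-\alpha)}>0 .
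\]
They take every point of $H_T$ into $H_0$. Therefore, for bounded Borel functions $W$,
\begin{equation}\label{eq:contraction}
 \|PW\|_{H_T}\le(1-p_T)\|W\|_{H_T}+p_T\|W\|_{H_0}.
\end{equation}
Consider the complete metric space of Borel functions $H_T\to[\inf\psi,\sup f]$ that equal $f$ in $H_0$. Define $SU=\max\{\psi,PU\}$ for $t>0$ and $SU=f$ for $t\le0$. By~\eqref{eq:contraction}, $S$ is a contraction of this space with constant $1-p_T$. The fixed points for different $T$ agree, by uniqueness. They define a function $U$ on $\R^{d+1}$ such that $U=f$ in $H_0$ and $U=\max\{\psi,PU\}$ in $\Q$, that is,
\begin{equation}\label{eq:scheme}
 \min\{L_hU,\ U-\psi\}=0\quad\text{in }\Q .
\end{equation}

\noindent\emph{Step 2: $U$ oscillates little at scale $\delta$.} Since $f=\max\{\psi,f\}$, we have $\|Sf-f\|\le\|Pf-f\|\le C/\Lambda$. The a priori bound in Banach's theorem, with $T=\delta$, gives
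\[
 \|U-f\|_{H_\delta}\le\frac{\|Sf-f\|}{p_\delta}\le C\delta^\alpha .
\]
Now let $\zeta=(y,\tau)\in\Sigma\coloneqq B_\delta\times[0,\delta]$ and $W=U(\cdot+\zeta)-U$. As $f$ and $\psi$ are Lipschitz, we have $|W|\le C\delta^\alpha$ in $H_0$ and $|W|\le\max\{C\delta^\alpha,|PW|\}$ in $\Q$. By~\eqref{eq:contraction}, for $T\ge1$ the number $m=\|W\|_{H_T}$ satisfies $m\le\max\{C\delta^\alpha,(1-p_T)m+p_TC\delta^\alpha\}$. Hence $m\le C\delta^\alpha$, and
\begin{equation}\label{eq:osc}
 \|U(\cdot+\zeta)-U\|\le C\delta^\alpha\quad\text{for all }\zeta\in\Sigma .
\end{equation}

\noindent\emph{Step 3: mollification.} Fix a smooth probability density $\rho$ supported in $B_1\times(0,1)$, and let
\[
 w(z)=\int U(z+\delta\zeta)\rho(\zeta)\dd\zeta .
\]
Then $w\in\Cb^\infty(\R^{d+1})$ takes values in $[\inf\psi,\sup f]$, and $\|w\|_{C^3}\le C\delta^{-3}$. By~\eqref{eq:osc}, $\|w-U\|\le C\delta^\alpha$. In particular $\|w-f\|_{H_0}\le C\delta^\alpha$ and $w\ge\psi-C\delta^\alpha$.

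Let $z\in\Q$. By Fubini's theorem, $L_hw(z)$ is an average of $L_hU$ over $z+\Sigma\subset\Q$, so $L_hw(z)\ge0$ by~\eqref{eq:scheme}. If $L_hw(z)>0$, then $L_hU>0$ at some point of $z+\Sigma$. At that point $U=\psi$, and so $w(z)\le\psi(x)+C\delta^\alpha$ by~\eqref{eq:osc}. In both cases $|\min\{L_hw,w-\psi\}|\le C\delta^\alpha$ at $z$. By~\eqref{eq:consistency}, the quantity~\eqref{eq:goal} is at most $C\delta^\alpha+Ch^\gamma\delta^{-3}$. Choose first $\delta$ and then $h$ small.
\end{proof}

\subsection{Convergence, existence and uniqueness}

\begin{theorem}\label{thm:sandwich}
Problem~\eqref{eq:main}--\eqref{eq:initial} has a viscosity solution $u$ with $\varphi\le u\le\sup u_0$ such that, for every $v\in\mathcal C$:
\begin{enumerate}[\rm(a)]
\item if $F_\varphi[v]\le0$ in $\Q$ and $v\le u_0$ in $H_0$, then $v\le u$;
\item if $F_\varphi[v]\ge0$ in $\Q$ and $v\ge u_0$ in $H_0$, then $v\ge u$.
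\end{enumerate}
\end{theorem}

\begin{proof}
For $m\ge n$, Lemma~\ref{lem:local} applies to $w_n$ and $w_m$ in either order. It gives $|w_n-w_m|\le g_{2/n,n,M}$ with $M=\sup u_0-\inf\varphi$. So $w_n$ converges locally uniformly in $\R^{d+1}$ to some $u$. Clearly $u=u_0$ in $H_0$ and $\varphi\le u\le\sup u_0$, and $u$ is a viscosity solution by Lemma~\ref{lem:stab}.

In case (a), fix $T>0$ and put $M=\|v\|_{H_T}+\|u_0\|+\|\varphi\|$. Since $w_n$ is regular, Lemma~\ref{lem:local} gives $v-w_n\le g_{1/n,n,M}$ in $H_T$. In case (b) it gives $w_n-v\le g_{1/n,n,M}$ in $H_T$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
By Lemma~\ref{lem:equiv} and Theorem~\ref{thm:sandwich}, every viscosity solution equals $u$, and every bounded continuous supersolution lies above $u$. As $u$ is one of these supersolutions, it is their infimum.
\end{proof}

\subsection{Contraction and regularity properties}

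From now on $u$ denotes the solution of~\eqref{eq:main}--\eqref{eq:initial}. The remaining estimates come from suitable choices of $v$ and $g$ in the next statement.

\begin{corollary}\label{cor:perturb}
Let $\psi\in\Cb(\R^d)$, and let $v\in\mathcal C$ satisfy $F_\psi[v]=0$ in $\Q$. Let $g$ be regular, with $Lg\ge0$ and $g\ge|\varphi-\psi|$ in $\Q$. If $|v-u|\le g$ in $H_0$, then $|v-u|\le g$ everywhere.
\end{corollary}

\begin{proof}
If $w$ touches $v-g$ from above, then $w+g$ touches $v$ from above. Since $Lw\le L(w+g)$ and $v-g-\varphi\le v-\psi$, this shows that $F_\varphi[v-g]\le0$. In the same way $F_\varphi[v+g]\ge0$. Theorem~\ref{thm:sandwich} now gives $v-g\le u\le v+g$.
\end{proof}

\begin{proposition}\label{prop:time}
For all $f\in\Cb^\infty(\R^d)$ and $t,\tilde t\ge0$,
\begin{equation}\label{eq:time}
 \|u(\cdot,t)-u(\cdot,\tilde t)\|\le2\|u_0-f\|+\|\fl f\|\,|\theta(t)-\theta(\tilde t)| .
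\end{equation}
\end{proposition}

\begin{proof}
Put $e=\|u_0-f\|$ and $K=\|\fl f\|$. The function $f+e+K\theta$ lies above $u_0\ge\varphi$ and satisfies $L(f+e+K\theta)\ge0$ in $\Q$. The function $f-e-K\theta$ lies below $u_0$ and satisfies $L(f-e-K\theta)\le0$ in $\Q$. By Theorem~\ref{thm:sandwich}, $u$ lies between them, so
\[
 |u-u_0|\le2e+K\theta\quad\text{in }\R^{d+1}.
\]
Fix $\tau\ge0$, and let $v(x,t)=u(x,t+\tau)$ and $g(t)=2e+K(\theta(t+\tau)-\theta(t))\ge0$. Then $F_\varphi[v]=0$ and $Lg=K-K=0$ in $\Q$. The bound just proved says that $|v-u|\le g$ in $H_0$. By Corollary~\ref{cor:perturb} this holds everywhere, which is~\eqref{eq:time}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Existence and (a) are in Theorem~\ref{thm:sandwich}. Part (b) is Corollary~\ref{cor:perturb} with a constant $g$. Part (c) follows from Theorem~\ref{thm:sandwich}(b), since $F_\psi[v]\ge0$ and $\psi\ge\varphi$ imply $F_\varphi[v]\ge0$.

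Applying (b) to a translate of $u$ in space, we get
\begin{equation}\label{eq:space}
 \|u(\cdot+y,t)-u(\cdot,t)\|\le\max\{\|u_0(\cdot+y)-u_0\|,\ \|\varphi(\cdot+y)-\varphi\|\},
\end{equation}
and hence~\eqref{eq:holder-x}. If $u_0\in\Cb^0(\R^d)$, it is a uniform limit of functions in $\Cb^\infty(\R^d)$. Taking the infimum over $f$ in~\eqref{eq:time}, we then find a nondecreasing function $\omega$, determined by $u_0$, with $\omega(0^+)=0$ and
\begin{equation}\label{eq:modulus}
 \|u(\cdot,t)-u(\cdot,\tilde t)\|\le\omega(|t^\alpha-\tilde t^\alpha|).
\end{equation}
Since $|t^\alpha-\tilde t^\alpha|\le|t-\tilde t|^\alpha$, estimates~\eqref{eq:space} and~\eqref{eq:modulus} prove (d).

It remains to prove~\eqref{eq:holder-t}. Let $N=\|u_0\|_{\X^a}$, so that $|2u_0(x)-u_0(x+y)-u_0(x-y)|\le4N\min\{|y|^a,1\}$. Let $f=\rho_\delta*u_0$, where $\rho_\delta$ is an even mollifier at scale $\delta\le1$. The kernels $\rho_\delta$ and $\nabla^2\rho_\delta$ are even, and the latter has zero mean. So $f-u_0$ and $\nabla^2f$ are integrals of second differences of $u_0$, which gives $\|f-u_0\|\le CN\delta^a$ and $\|\nabla^2f\|\le CN\delta^{a-2}$. As $a\le\sigma\le2$,
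\[
 |2f(x)-f(x+y)-f(x-y)|\le CN\min\{\delta^{a-2}|y|^2,\,|y|^a,\,1\}\le CN\min\{\delta^{a-\sigma}|y|^\sigma,\,1\}.
\]
Therefore $\|\fl f\|\le CN\delta^{a-\sigma}$, both for $s<1$ (where $\sigma>2s$) and for $s=1$ (where $\sigma=2$). With $r=|t^\alpha-\tilde t^\alpha|>0$, the right-hand side of~\eqref{eq:time} is at most $CN(\delta^a+\delta^{a-\sigma}r)$. Take $\delta=\min\{r^{1/\sigma},1\}$.
\end{proof}

\section{Large-time behaviour}\label{sec:asymp}

\subsection{Stationary solutions}

Following~\cite{dTQR}, $v\in\Cb(\R^d)$ is a \emph{viscosity subsolution} of~\eqref{eq:elliptic} if $\min\{\fl\phi(x_0),v(x_0)-\varphi(x_0)\}\le0$ whenever $B$ is a closed ball centred at $x_0$, $\phi\in C^2(B)\cap\Cb(\R^d\setminus B)$, and $v-\phi$ has at $x_0$ a global maximum that is strict in $B$. Supersolutions and solutions are defined correspondingly.

\begin{lemma}\label{lem:stationary}
A function $v\in\Cb(\R^d)$ is a viscosity subsolution (supersolution) of~\eqref{eq:elliptic} if and only if it is one of~\eqref{eq:main}. Every supersolution satisfies $v\ge\varphi$.
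\end{lemma}

\begin{proof}
Let $v$ be a subsolution of~\eqref{eq:main}. Any $\phi(x)$ as above touches $v$ from above at $(x_0,1)$, and $L\phi=\fl\phi$ there. By Lemma~\ref{lem:equiv}, $v$ is a subsolution of~\eqref{eq:elliptic}. Conversely, let $\phi(x,t)$ be as in Definition~\ref{def:visc} for $u=v$. Then $\phi(\cdot,t_0)$ is admissible for~\eqref{eq:elliptic}, and $\partial_t^\alpha\phi(z_0)\le0$ because $\phi(x_0,\cdot)$ has its minimum at $t_0$. So the stationary inequality implies the parabolic one. Supersolutions are handled symmetrically.

Let $v$ be a supersolution, $x_1\in\R^d$, $r>0$ and $M>2\|v\|$. The function $-M\chi((\cdot-x_1)/r)$ touches $v$ from below at some point of $B_r(x_1)$, and $v\ge\varphi$ at that point. Letting $r\to0$ gives $v(x_1)\ge\varphi(x_1)$.
\end{proof}

\subsection{Identification of the limits}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}\textup{(a)} and \textup{(b)}]
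(a) By~\eqref{eq:space} and the Arzel\`a--Ascoli theorem, $u(\cdot,t_k)\to v$ locally uniformly along a subsequence. Since $\alpha<1$, we have $(t_k+t)^\alpha-t_k^\alpha\to0$ locally uniformly in $t\in\R$. By~\eqref{eq:modulus}, the translates $u(x,t+t_k)$ therefore converge to $v(x)$ locally uniformly in $\R^{d+1}$. They all solve $F_\varphi[\,\cdot\,]=0$ in $\Q$, so $v$ solves~\eqref{eq:elliptic} by Lemmas~\ref{lem:stab} and~\ref{lem:stationary}.

(b) Take $u_0=\varphi$. By Lemma~\ref{lem:stationary}, every supersolution $W\in\Cb(\R^d)$ of~\eqref{eq:elliptic} is a supersolution of~\eqref{eq:main}--\eqref{eq:initial}, and thus $u\le W$. So each limit in (a) is a solution of~\eqref{eq:elliptic} lying below all such $W$. There can be only one function $\underline v$ with this property. It is the minimal solution, and the whole family $u(\cdot,t)$ converges to it. Note also that $u\le\underline v$.
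\end{proof}

For part (c) we use the Mittag-Leffler function $E_\alpha(r)=\sum_{k\ge0}r^k/\Gamma(\alpha k+1)$, through the following classical facts. First, $r\mapsto E_\alpha(-r)$ is completely monotone on $[0,\infty)$~\cite{Pollard}, so it is bounded there, as is each of its derivatives. Second, $E_\alpha(-r)\to0$ as $r\to\infty$~\cite[Theorem~4]{Simon}. Third, $\partial_t^\alpha E_\alpha(-\lambda t^\alpha)=-\lambda E_\alpha(-\lambda t^\alpha)$ for $\lambda\ge0$ and $t>0$~\cite[Theorem~4.3]{Diethelm}.

\begin{lemma}\label{lem:forget}
Let $u$ and $\tilde u$ be solutions with the same obstacle, whose initial data satisfy $u_0(x)-\tilde u_0(x)\to0$ as $|x|\to\infty$. Then $\|u(\cdot,t)-\tilde u(\cdot,t)\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let
\[
 g(x,t)=\int_{\R^d}E_\alpha(-|\xi|^{2s}t_+^\alpha)\,e^{-|\xi|^2}\cos(x\cdot\xi)\dd\xi .
\]
By the facts above, $g$ is bounded and regular, $L$ may be applied under the integral sign, and $Lg=0$ in $\Q$. By dominated convergence, $\|g(\cdot,t)\|\to0$ as $t\to\infty$. In $H_0$ we have $g=\pi^{d/2}e^{-|x|^2/4}>0$. Hence $g\ge0$ everywhere, by Theorem~\ref{thm:sandwich}(b) for the datum $0$ and the constant obstacle $-\|g\|$, whose solution is $0$.

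Given $\eta>0$, choose $M\ge0$ so large that $|u_0-\tilde u_0|\le\eta+Mg$ in $H_0$. Corollary~\ref{cor:perturb} gives $|u-\tilde u|\le\eta+Mg$ everywhere. Let $t\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}\textup{(c)}]
\emph{Convergence.} Let $\varphi^*=\max\{\varphi,c_*\}$. Since $c_*\le\varphi^*\le\max\{u_0,c_*\}$, this function tends to $c_*$ at infinity. Let $u^*$ be the solution with initial datum $\varphi^*$ and obstacle $\varphi$. Constants are subsolutions of~\eqref{eq:main}, so $u^*\ge c_*$, and therefore $u^*\ge\varphi^*$. Together with $F_\varphi[u^*]\ge0$ this gives $F_{\varphi^*}[u^*]\ge0$. Also $F_{\varphi^*}[u^*]\le0$, because $\varphi^*\ge\varphi$. Thus $u^*$ is also the solution whose datum and obstacle are both $\varphi^*$. By part (b) and its proof,
\begin{equation}\label{eq:ustar}
 c_*\le u^*\le\underline v^{c_*},\qquad u^*(\cdot,t)\to\underline v^{c_*}\ \text{ locally uniformly.}
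\end{equation}
By Lemma~\ref{lem:forget}, $\|u(\cdot,t)-u^*(\cdot,t)\|\to0$. So $u(\cdot,t)\to\underline v^{c_*}$ locally uniformly. By part (a), $\underline v^{c_*}$ also solves~\eqref{eq:elliptic} with the original obstacle $\varphi$.

\smallskip\noindent\emph{The limit at infinity for fixed time.} Fix $\eta,R>0$. If $|y|$ is large, then $|u_0(\cdot+y)-c_*|\le\eta$ and $\varphi(\cdot+y)\le c_*+\eta$ in $B_R$. The second inequality gives $-\eta\le F_{\varphi(\cdot+y)}[c_*]\le0$ in $B_R\times(0,\infty)$. So Lemma~\ref{lem:local} applies, in either order, to $u(\cdot+y,\cdot)$ and the constant $c_*$, with $M=\|u\|+|c_*|$. Evaluating at $x=0$,
\[
 \limsup_{|y|\to\infty}|u(y,t)-c_*|\le g_{\eta,R,M}(0,t).
\]
The right-hand side tends to $0$ as $\eta\to0$ and $R\to\infty$.

\smallskip\noindent\emph{The case $d>2s$.} Let $G$ be the function of Proposition~\ref{prop:dichotomy}(a), and let $\eta>0$. We have $\varphi^*\le c_*+\eta$ outside some ball, and $G(\cdot/R)\ge G(0)/2$ on this ball if $R$ is large. For large $M$, the function $c_*+\eta+MG(\cdot/R)$ is then a stationary supersolution for the obstacle $\varphi^*$, so it lies above $\underline v^{c_*}$. As $\eta$ is arbitrary, $\underline v^{c_*}\to c_*$ at infinity. By~\eqref{eq:ustar}, $0\le\underline v^{c_*}-u^*\le\underline v^{c_*}-c_*$, which is small outside a large ball for all times. Hence $u^*$, and with it $u$, converges uniformly in $\R^d$.

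Let $W$ be any solution of~\eqref{eq:elliptic} that tends to $c_*$ at infinity. Then $W\in\Cb^0(\R^d)$, and by Lemma~\ref{lem:stationary} it is the solution of~\eqref{eq:main} with initial datum $W\ge\varphi$. We have shown that this solution converges to $\underline v^{c_*}$. Since it does not depend on time, $W=\underline v^{c_*}$.

\smallskip\noindent\emph{The case $d\le2s$.} By Proposition~\ref{prop:dichotomy}(b), $\underline v^{c_*}$ is a constant, necessarily at least $\sup\varphi^*$. The constant $\sup\varphi^*=\max\{\sup\varphi,c_*\}$ is itself a solution, so the two coincide by minimality. If $c_*<\sup\varphi$, the limit at infinity gives $\|u(\cdot,t)-\underline v^{c_*}\|\ge\sup\varphi-c_*>0$ for every $t>0$.
\end{proof}

\section{Complements and open problems}\label{sec:comments}

The fixed point problem of Proposition~\ref{prop:approx} is only a theoretical device. We do not reprove the results of~\cite{dTQR} on their finite-difference scheme, nor their decay estimate for $\partial_t^\alpha u$. These have their own interest, but they are not part of the three theorems. Like~\cite{dTQR}, we obtain no rate in Theorem~\ref{thm:asymp}. Our method uses the translation invariance of $L$ both in the mollification and in Proposition~\ref{prop:time}. We do not know whether an equally short proof exists for kernels that depend on $(x,t)$.

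\appendix
\section*{Appendix. Superharmonic functions and the threshold $d=2s$}
\addcontentsline{toc}{section}{Appendix. Superharmonic functions and the threshold $d=2s$}
\setcounter{section}{1}\setcounter{theorem}{0}

The following dichotomy is classical in potential theory. Our proof is an analytic form of the Chung--Fuchs recurrence criterion, for which see~\cite[Chapter~7]{Sato}.

\begin{proposition}\label{prop:dichotomy}
\begin{enumerate}[\rm(a)]
\item If $d>2s$, there is $G\in\Cb^\infty(\R^d)$ with $G\ge0$, $G(0)>0$, $\fl G\ge0$, and $G\to0$ at infinity.
\item If $d\le2s$, every viscosity supersolution $v\in\Cb(\R^d)$ of~\eqref{eq:elliptic}, for any obstacle, is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f=\rho*\rho$, where $\rho$ is a smooth, even, compactly supported probability density. Then $f\ge0$, and $\hat f=\hat\rho^{\,2}$ is a nonnegative Schwartz function with $\hat f(0)=1$. For $\lambda>0$ set
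\[
 G_\lambda(x)=\frac1{(2\pi)^d}\int_{\R^d}\frac{\hat f(\xi)\cos(x\cdot\xi)}{\lambda+|\xi|^{2s}}\dd\xi .
\]
Then $G_\lambda\in\Cb^\infty(\R^d)$ tends to $0$ at infinity by the Riemann--Lebesgue lemma, and $\lambda G_\lambda+\fl G_\lambda=f$. This equation rules out a negative minimum, so $0\le G_\lambda\le G_\lambda(0)$.

(a) If $d>2s$, then $|\xi|^{-2s}$ is locally integrable. The same formula with $\lambda=0$ defines $G=\lim_{\lambda\to0}G_\lambda$, which has all the required properties, with $\fl G=f$.

(b) If $d\le2s$, then $G_\lambda(0)\to\infty$ as $\lambda\to0$. On the other hand, $0\le G_\lambda(0)-G_\lambda(x)\le|x|^2\int|\xi|^{2-2s}\hat f\dd\xi$ for all $\lambda$. So $k_\lambda\coloneqq G_\lambda/G_\lambda(0)\to1$ pointwise.

Suppose that $v$ is not constant, and let $m=\inf v$. After a translation, $v\ge m+\kappa$ near the origin for some $\kappa>0$. Choose $\rho$ so that this inequality holds on the support of $f$. We claim that $v\ge m+\kappa k_\lambda$ in $\R^d$. Otherwise, since $k_\lambda\to0$ at infinity, $v-m-\kappa k_\lambda$ attains a negative minimum at some $x_0$. There $k_\lambda(x_0)>0$, and $f(x_0)=0$ because $k_\lambda\le1$. As $\kappa k_\lambda$ touches $v$ from below at $(x_0,1)$, Lemmas~\ref{lem:stationary} and~\ref{lem:equiv} give
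\[
 0\le\fl k_\lambda(x_0)=-\lambda k_\lambda(x_0)<0,
\]
which is absurd. This proves the claim. Letting $\lambda\to0$ we get $v\ge m+\kappa$ everywhere, contradicting the definition of $m$.
\end{proof}

\end{document}
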